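\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{VersalityTheorem}{Versality Theorem}
\newtheorem*{UniversalityTheorem}{Universality Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mol}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}

\title{Universal Dynamics in Piecewise Constant Vector Fields\\ Regularized by Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After blowing up, the regularization by convolution of a vector field with normal crossings discontinuities is governed by the regularization of a piecewise constant field $X$ on the cross $x_1\cdots x_n=0$. We study which dynamics this can produce. For generic $X$ and a generic mollifier, every small perturbation of the regularized field, supported in a box where the mollifier is positive, is smoothly conjugate to another regularization of the same $X$. For each $n\ge3$ and each $X$ in an explicit open set, every orientation-preserving embedding of the $(n-1)$-disc is exactly a first return map of a regularization of $X$. The Gaussian measure of this open set tends to $1$ doubly exponentially in $n$. In the plane we obtain a dichotomy for generic $X$, decided by linear algebra: either no regularization has a periodic orbit, or some regularization has infinitely many limit cycles.
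\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\Sigma=\{x_1\cdots x_n=0\}$ be the {\em cross} in $\R^n$. A {\em piecewise constant vector field} on $(\R^n,\Sigma)$ takes a constant value $X_s\in\R^n$ on each orthant $\{s_1x_1>0,\dots,s_nx_n>0\}$, where $s\in\{\pm1\}^n$. A {\em mollifier} is a smooth, compactly supported function $m\ge0$ of integral $1$. With $m_\eps=\eps^{-n}m(\cdot/\eps)$, we have
\begin{equation}\label{scaling}
(m_\eps*X)(x)=F(x/\eps),\qquad F=m*X .
\end{equation}
Up to scale, all the regularized fields $m_\eps*X$ therefore have the same dynamics, that of the {\em inner field} $F$.

Inner fields are the local models for the problem of attaching a dynamical system to a discontinuous vector field. Filippov \cite{F} approached this problem through differential inclusions, and Sotomayor and Teixeira \cite{ST} through smooth approximations. Buzzi, Panazzolo and da Silva \cite{BPS} proved that the regularization by convolution of any piecewise smooth field with a normal crossings discontinuity locus becomes smooth after finitely many blowings-up. They also computed the resulting field on the fibre of the exceptional divisor over a point of a stratum of codimension $n$. It is an inner field in $\R^n$: the $X_s$ are the normal components of the $2^n$ adjacent vectors, and $m$ is a marginal of the original mollifier.

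Their Smoothing Theorem thus leads to a question: {\em which smooth dynamical systems are inner fields?} One may hope for a short list, since $F$ is built from finitely many vectors and one nonnegative scalar function. The examples of \cite{BPS} show that such a list would contain Bogdanov--Takens points and Bykov cycles. The goal of this paper is to show that there is no such list, even when $X$ is fixed.

To state the results, put $[n]=\{1,\dots,n\}$ and $s^J=\prod_{j\in J}s_j$, and expand
\[
X_s=\sum_{J\subset[n]}s^Jc_J,\qquad c:=c_{[n]},\qquad A_X:=\big(c_{\{1\}}|\cdots|c_{\{n\}}\big).
\]
We call $X$ {\em nondegenerate} if no coordinate of $c$ vanishes and $c,A_Xc,\dots,A_X^{n-1}c$ is a basis of $\R^n$. This excludes a proper algebraic set of fields. A {\em box} is a product of $n$ compact intervals of positive length. Let $\Mol_r$ be the space of mollifiers supported in the closed ball of radius $r$, with the $C^\infty$ topology. Let $\Mol_r(Q)$ be the open subset of those which are positive on the box $Q$.

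\begin{VersalityTheorem}
Let $X$ be nondegenerate and let $Q$ be a box. Every $m$ in an open and dense subset of $\Mol_r(Q)$ has the following property. If a smooth vector field $G$ coincides with $m*X$ outside $Q$ and is sufficiently $C^\infty$-close to it, then there are a mollifier $m_G\in\Mol_r(Q)$ and a smooth diffeomorphism $h_G$ of $\R^n$ such that
\[
(h_G)_*G=m_G*X .
\]
The pair $(m_G,h_G)$ depends smoothly on $G$ and equals $(m,\id)$ for $G=m*X$.
\end{VersalityTheorem}

In other words, the mollifier alone unfolds every bifurcation inside $Q$, local or global, of finite or infinite codimension. No reparametrization of time is needed.

The second theorem is not perturbative. A {\em jump of $X$ across $\{x_j=0\}$} is a difference $X_s-X_{s'}$, where $s_j=1$, $s'_j=-1$ and $s_i=s_i'$ for $i\ne j$. The {\em jump cone} $\K(X)$ is the set of matrices whose $j$th column, for each $j$, is a combination with strictly positive coefficients of these $2^{n-1}$ jumps. We call $X$ {\em admissible} if
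\begin{itemize}
\item $c\ne0$ and, for each $j$, the jumps across $\{x_j=0\}$ span $\R^n$;
\item $0$ is an interior point of the convex hull of the vectors $X_s$.
\end{itemize}
The first condition is generic and makes $\K(X)$ open. The second one is close to necessary: if $0$ lies outside the convex hull, some linear function increases strictly along the orbits of all regularizations.

Let $\D^d$ be the closed unit ball of $\R^d$. A smooth embedding $f:\D^d\to\R^d$ is a {\em return map} of a $(d+1)$-dimensional vector field $V$ if the following holds. There is an embedding $\psi$, transverse to $V$, of a connected neighborhood of $\D^d\cup f(\D^d)$ such that, for each $x\in\D^d$, the orbit of $\psi(x)$ first returns to the image of $\psi$ at $\psi(f(x))$, after a time depending smoothly on $x$.

\begin{UniversalityTheorem}
Let $X$ be admissible. Suppose that some $A_0\in\K(X)$ has exactly $k\ge3$ eigenvalues on the imaginary axis, counted with multiplicity and including zero. Let $f_1,f_2,\ldots:\D^{k-1}\to\R^{k-1}$ be any sequence of smooth orientation-preserving embeddings. Then there is a mollifier $m$ such that:
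\begin{itemize}
\item On some open set, $m*X$ is smoothly conjugate to the product of a $k$-dimensional vector field $V$ with a hyperbolic linear field near $0\in\R^{n-k}$. The linear factor is contracting if $A_0$ has no eigenvalue with positive real part.
\item Every $f_i$ is a return map of $V$.
\end{itemize}
Moreover, $m$ can be taken arbitrarily $L^1$-close to any mollifier $m_0$ such that $m_0*X$ has a zero.
\end{UniversalityTheorem}

The main case is $k=n$. Return maps of flows in $\R^n$ always preserve orientation. So in this case {\em the regularizations of the single field $X$ have exactly the same return maps as all smooth vector fields in $\R^n$}, with no approximation and no extra dimension. One regularization already has a $C^\infty$-dense set of return maps.

The hypotheses are open in $X$, and they are common. They hold with $k=n=3$ for fields arbitrarily close to the spatial example of \cite{BPS}. For $n=6$, a Gaussian random field satisfies them with $k=n$ with probability above $0.999$. For $n\ge4$ they hold, with $k=n-1$ and a contracting factor, on an open set of fields all of whose Filippov solutions stop at the origin in finite time.

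In the plane the corresponding spectral condition is also necessary. Theorem \ref{thm-plane} shows that a generic $X$ has a regularization with a periodic orbit if and only if $0$ is in the convex hull of the $X_s$ and $\K(X)$ contains a linear center. In that case some regularization has infinitely many limit cycles.

\subsection{Related work}

For product mollifiers, the inner field is the {\em hidden dynamics} of a regularization by monotone transition functions. For $n=2$ it was studied by Guglielmi and Hairer \cite{GH}, by Kaklamanos and Kristiansen \cite{KK}, and by And\`o, Edwards and Guglielmi \cite{AEG}. The last paper finds Hopf bifurcations and shows that stability can depend on the transition function. For $n=3$, Bykov cycles are obtained from a nilpotent singularity in \cite{BPS} and by Cunha and da Silva \cite{CS}. These works exhibit particular phenomena of low codimension.

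Huzak and Kristiansen \cite{HK} and Huzak and Perez \cite{HP} vary the transition function to create arbitrarily many limit cycles near a switching line in the plane. Their fields are not piecewise constant, and their cycles are of slow-fast type. In the nonlinear regularizations of Novaes and Jeffrey \cite{NJ}, an extra vector field is inserted in the switching layer. Convolution leaves no such freedom.

Our proofs borrow several tools. The linearized conjugacy equation is solved by Gromov's method of algebraic solvability \cite[\S2.3.8]{G}, used in control theory by Coron \cite{C}, and we then apply the Nash--Moser theorem \cite{H}. The genericity proof uses an argument on infinite codimension due to Tougeron \cite{To}. The passage from maps close to the identity to arbitrary maps is a theorem of Berger, Gourmelon and Helfter \cite{BGH}, which sharpens a density result of Turaev \cite{Tu}.

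We point out two limits of the results. The mollifiers we construct are in general not products, so the two theorems make no claim about the narrower class of Sotomayor--Teixeira regularizations. Also, we do not claim that every $n$-dimensional vector field, with its equilibria, is conjugate to an inner field.

\subsection{Overview of the paper}

Section \ref{s-examples} checks the hypotheses on three classes of examples. Section \ref{s-weights} describes the local freedom left by the constraint $m\ge0$. Sections \ref{s-versal} and \ref{s-universal} prove the two main theorems. Section \ref{s-appl} contains the planar dichotomy, consequences for generic mollifiers, and an attracting discontinuity on which the regularized solutions have no limit.

\section{Some examples}\label{s-examples}

The jumps across $\{x_j=0\}$ are the vectors
\begin{equation}\label{jumps}
2\sum_{J\ni j}\sigma^{J\setminus\{j\}}c_J,\qquad \sigma\in\{\pm1\}^{[n]\setminus\{j\}} .
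\end{equation}
They span the same space as the $c_J$ with $j\in J$. Let $d_j>0$ and $|t_j|<1$. Combining the jumps with the coefficients $2^{-n}d_j(1+t_j\sigma^{[n]\setminus\{j\}})$, we find that
\begin{equation}\label{columns}
\text{the matrix with columns } d_j\,(c_{\{j\}}+t_jc)\text{ belongs to }\K(X).
\end{equation}
In particular $A_X\in\K(X)$. A strictly positive combination of a spanning family is also a strictly positive combination of every nearby family. Hence, for fixed $A_0$, the admissible fields with $A_0\in\K(X)$ form an open set.

\subsection{Perturbations of the spatial cusp}

Let $n\ge3$. Suppose that $c_\emptyset=0$ and that the spectrum of $A_X$ is imaginary. For a generic choice of the $c_J$ with $|J|\ge2$, the jumps span, and then the barycenter $0$ of the $X_s$ is interior to their convex hull. So the Universality Theorem applies with $k=n$. The spatial cusp of \cite{BPS} is
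\[
X_s=(s_1-s_3,\ s_1-s_3-s_1s_2,\ s_2-s_3).
\]
It has $c_\emptyset=0$ and $A_X$ nilpotent, so it is a limit of such fields.

\subsection{Random fields}

Let the $X_s$ be independent standard Gaussian vectors. For each $j$, the jumps across $\{x_j=0\}$ are independent centered Gaussian vectors. By Wendel's theorem \cite{W}, $N$ such vectors lie in a half-space with probability
\[
p(N)=2^{1-N}\sum_{i=0}^{n-1}\binom{N-1}{i}.
\]
Otherwise $0$ is interior to their convex hull. Thus, outside an event of probability at most $n\,p(2^{n-1})+p(2^n)$, the field is admissible and $\K(X)$ contains the zero matrix, for which $k=n$. This bound is $2^{-2^{n-1}+O(n^2)}$, and it is less than $6\cdot10^{-4}$ for $n=6$.

\subsection{Fields with trivial Filippov dynamics}\label{ss-nodal}

Let $n\ge4$ and
\[
X_s=-s+\tfrac34\,s_1\cdots s_n\,(1,\dots,1).
\]
Along a Filippov solution, each $|x_j|$ decreases with speed at least $1/4$ as long as it is nonzero. So all solutions reach the origin in finite time and stay there. The same is true for all nearby fields.

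By (\ref{columns}), $\K(X)$ contains a matrix with characteristic polynomial
\[
\prod_j(\lambda+d_j)\cdot\Big(1-\sum_j\frac{a_jd_j}{\lambda+d_j}\Big)
\]
whenever $d_j>0$ and $|a_j|<3/4$. For distinct $d_j$, evaluation at $\lambda=-d_j$ shows that this polynomial equals $\lambda^{n-1}(\lambda+b)$ if
\[
a_j=\Big(1-\frac b{d_j}\Big)\prod_{i\ne j}\frac{d_j}{d_j-d_i}.
\]
Take $d_j=R^j$ and $b=R^n/2$. As $R\to\infty$, the vector $(a_j)$ tends to $(0,\dots,0,\frac12,\frac12)$, so this choice is allowed for large $R$. A small generic change of the $c_J$ with $2\le|J|<n$ makes $X$ admissible and does not affect (\ref{columns}). We obtain an open set of fields with trivial Filippov dynamics to which the Universality Theorem applies, with $k=n-1$ and a contracting factor.

\section{The weights of a mollifier}\label{s-weights}

The inner field can be written in two ways:
\begin{equation}\label{inner}
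F(z)=\sum_sM_s(z)X_s=\sum_J\Phi_J(z_J)\,c_J .
\end{equation}
Here $z_J=(z_j)_{j\in J}$, and
\[
M_s(z)=\int_{\{s_j(z_j-t_j)>0\ \forall j\}}m(t)\,dt,\qquad
\Phi_J(z_J)=\int\prod_{j\in J}\sgn(z_j-t_j)\,m(t)\,dt .
\]
We call the $\Phi_J$ the {\em weights} of $m$. They satisfy
\begin{equation}\label{walsh}
\Phi_\emptyset=1,\qquad M_s=2^{-n}\sum_Js^J\Phi_J .
\end{equation}
We write $\partial_J=\prod_{j\in J}\partial_j$. Since $\partial_{[n]}X=2^nc\,\delta_0$ as a distribution, we have
\begin{equation}\label{control}
\big(m+2^{-n}\partial_{[n]}u\big)*X=F+uc\qquad\text{for all }u\in C_c^\infty(\R^n).
\end{equation}
Thus a change of mollifier can act as a scalar feedback control in the direction $c$.

\subsection{Perturbing the weights}

\begin{Lemma}\label{lem-free}
Let $m\in\Mol_r(Q)$, and let $\psi_J(z_J)$, for $J\ne\emptyset$, be smooth functions which are sufficiently $C^\infty$-small on a fixed neighborhood of $Q$. Then some $m'\in\Mol_r(Q)$ has the weights $\Phi_J+\psi_J$ on $Q$, and $m'\to m$ as the $\psi_J$ tend to $0$.
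\end{Lemma}

\begin{proof}
Write $Q=\prod Q_j$. Choose a slightly larger box $Q'=\prod Q'_j$, with $Q$ in its interior, on which $m>0$. After multiplication by a fixed cutoff, $\psi_J$ is supported in $\prod_{j\in J}Q_j'$. Let $\beta_j$ be a smooth function supported in $Q'_j\setminus Q_j$, with integral $1/2$ on each side of $Q_j$. Then $\sgn*\beta_j=0$ on $Q_j$. Put
\[
\mu_J(t)=2^{-|J|}\,\partial_J\psi_J(t_J)\prod_{j\notin J}\beta_j(t_j),
\]
and consider the weight of index $I$ of $\mu_J$. If $J\not\subset I$ it vanishes, because we integrate a derivative. If $I\supsetneq J$ it vanishes on $Q$, because it has a factor $\sgn*\beta_j$. If $I=J$ it equals $\psi_J$. So we take $m'=m+\sum_J\mu_J$.
\end{proof}

\subsection{Prescribing the germs of the weights}

Consider now arbitrary smooth germs $\Phi_J(z_J)$ at $0$, with $\Phi_\emptyset=1$. Define $M_s$ by (\ref{walsh}) and $F$ by (\ref{inner}). For $\sigma\in\{-1,0,1\}^n$ let $Z(\sigma)=\{j:\sigma_j=0\}$, and let $\sigma^\pm$ be obtained from $\sigma$ by replacing its zeros by $\pm1$. We define the {\em face masses}
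\[
w_\sigma=\partial_{Z(\sigma)}M_{\sigma^+}(0).
\]
If the germs come from a mollifier, these are its integrals over the $3^n$ faces of the orthant decomposition. In all cases,
\begin{equation}\label{onejet}
F(0)=\sum_{s\in\{\pm1\}^n}w_sX_s,\qquad
\partial_jF(0)=\sum_{Z(\sigma)=\{j\}}w_\sigma\,(X_{\sigma^+}-X_{\sigma^-}).
\end{equation}
We will use two elementary facts. First, the $w_\sigma$ do not change if we add to the $\Phi_J$ elements of the ideal $(z_1^2,\dots,z_n^2)$. Second, any numbers $w_\sigma$ with $\sum_{s\in\{\pm1\}^n}w_s=1$ are the face masses of some polynomials $\Phi_J$, namely those given by
\begin{equation}\label{multiaffine}
M_s(z)=\sum_\sigma w_\sigma\prod_{j\in Z(\sigma)}s_jz_j\prod_{j\notin Z(\sigma)}\frac{1+\sigma_js_j}2 .
\end{equation}

\begin{Lemma}\label{lem-germ}
If all the face masses are positive, then the $\Phi_J$ are the germs of the weights of a mollifier $m$ with $m(0)>0$.
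\end{Lemma}

\begin{proof}
Fix a small $\delta>0$ and a cutoff $0\le\chi\le1$ supported in $(-\delta,\delta)$ and equal to $1$ near $0$. For $s=\pm1$, fix a smooth compactly supported $\beta_s\ge0$ of integral $1$ with support in $\{st<-\delta\}$. To a pair of functions $\psi=(\psi_+,\psi_-)$ of one variable with constant sum, associate
\[
(E\psi)(t)=\chi(t)\psi_+'(t)+\sum_{s=\pm1}\beta_s(t)\Big(\psi_s(0)-\int_{s\tau<0}\chi(\tau)\psi_+'(\tau)\,d\tau\Big).
\]
Direct integration gives $\int_{s(z-t)>0}E\psi\,dt=\psi_s(z)$ for $z$ near $0$.

By (\ref{walsh}), the sum of $M_s(z)$ over $s_j=\pm1$ does not depend on $z_j$. We can therefore apply $E$ successively in each pair of variables $(z_j,s_j)$. The result is a smooth compactly supported function $m$ whose orthant integrals are the $M_s(z)$ for $z$ near $0$. In particular $\int m=1$. Expanding the $n$ operators gives
\[
m(t)=\sum_\sigma\big(w_\sigma+O(\delta)\big)\prod_{j\in Z(\sigma)}\chi(t_j)\prod_{j\notin Z(\sigma)}\beta_{\sigma_j}(t_j),
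\]
with errors uniform in $t$. Hence $m\ge0$ and $m(0)>0$ when $\delta$ is small.
\end{proof}

\section{Versality of the mollifier}\label{s-versal}

We use the convention $\ad_F\xi=D\xi\cdot F-DF\cdot\xi$, and we regard $c$ as a constant vector field.

\begin{Definition}
The field $F$ is {\em controllable} at $z$ if the vectors $(\ad_F^lc)(z)$, $l\ge0$, span $\R^n$.
\end{Definition}

On a compact set finitely many brackets suffice, so controllability there is an open condition on $F$. At a zero of $F$ with linear part $A$, it means that $c,Ac,\dots,A^{n-1}c$ is a basis. The Versality Theorem is the conjunction of Propositions \ref{prop-NM} and \ref{prop-generic} below.

\subsection{The conjugacy equation}

\begin{Proposition}\label{prop-NM}
Let $X$ be any piecewise constant field and let $m\in\Mol_r(Q)$. If $F=m*X$ is controllable at every point of $Q$, then $m$ has the property stated in the Versality Theorem.
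\end{Proposition}

We use the following facts from \cite{H}. Let $B\subset\R^n$ be a compact domain with smooth boundary. The space $C_0^\infty(B)$ of smooth functions on $B$ which are flat on $\partial B$ is a tame Fr\'echet space (II.1.3), and nonlinear differential operators are smooth tame maps (II.2.2). Let $P$ be a smooth tame map between tame spaces, defined near $0$, with $P(0)=0$. If $DP$ has a smooth tame family of right inverses on a neighborhood of $0$, then $P$ has a smooth local right inverse sending $0$ to $0$ (Theorem III.1.1.3).

\begin{proof}
Choose such a domain $B$, with $Q$ in its interior, and an integer $N$, such that on $B$ we have $m>0$ and the vectors $\ad_F^lc$, $0\le l\le N$, span $\R^n$. For small $(Y,v)\in C_0^\infty(B)^n\times C_0^\infty(B)$, put $h=\id+Y$ and define $G$ by
\begin{equation}\label{conj}
Dh\cdot G=F\circ h+vc .
\end{equation}
Then $P(Y,v)=G-F$ is a nonlinear differential operator with values in $C^\infty_0(B)^n$, and $P(0,0)=0$. Differentiating (\ref{conj}) in the direction $(\dot Y,\dot v)$ gives
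\begin{equation}\label{linearized}
Dh\cdot\dot G=\dot v\,c-\nabla\dot Y,\qquad\text{where}\quad\nabla\xi:=D\xi\cdot G-(DF\circ h)\,\xi .
\end{equation}

We solve (\ref{linearized}) for $(\dot Y,\dot v)$ using only differentiations. At $(Y,v)=(0,0)$ we have $\nabla=\ad_F$. So, for $(Y,v)$ near $(0,0)$, the matrix $\Gamma=\sum_{l=0}^N(\nabla^lc)(\nabla^lc)^{T}$ is invertible on $B$. Given $\dot G$, we then have
\[
Dh\cdot\dot G=\sum_{l=0}^Na_l\nabla^lc,\qquad a_l=\big\langle\nabla^lc,\ \Gamma^{-1}Dh\cdot\dot G\big\rangle .
\]
Let $G$ act on functions as a derivation. The rule $\nabla(a\xi)=(Ga)\xi+a\nabla\xi$ yields the telescoping identity
\[
a\nabla^lc=\big((-G)^la\big)\,c+\nabla\Big(\sum_{i=0}^{l-1}\big((-G)^ia\big)\nabla^{l-1-i}c\Big).
\]
Hence a solution of (\ref{linearized}) is
\[
\dot v=\sum_{l=0}^N(-G)^la_l,\qquad
\dot Y=-\sum_{l=1}^N\sum_{i=0}^{l-1}\big((-G)^ia_l\big)\nabla^{l-1-i}c .
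\]
This is a linear differential operator in $\dot G$, whose coefficients are smooth functions of the base point and of a finite jet of $(Y,v)$. It preserves flatness on $\partial B$. It is therefore a smooth tame family of right inverses of $DP$.

Consequently, for $G$ as in the statement, equation (\ref{conj}) has a solution $(Y,v)$ which depends smoothly on $G$ and vanishes for $G=F$. Extend $Y$ and $v$ by zero. Then (\ref{conj}) holds on $\R^n$. For $G$ close to $F$, the map $h$ is a diffeomorphism of $\R^n$ preserving $B$, and $h_*G=F+uc$, where $u=v\circ h^{-1}$ is small and supported in $B$. Since $m>0$ on $B$, the function $m_G=m+2^{-n}\partial_{[n]}u$ belongs to $\Mol_r(Q)$. By (\ref{control}), $h_*G=m_G*X$.
\end{proof}

\subsection{Controllability is generic}

\begin{Proposition}\label{prop-generic}
If $X$ is nondegenerate, the mollifiers $m$ such that $m*X$ is controllable on $Q$ form an open and dense subset of $\Mol_r(Q)$.
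\end{Proposition}

Let $\mathcal L$ be the space of matrices spanned by the $c_Je_j^T$ with $j\in J$, where $e_1,\dots,e_n$ is the standard basis. It contains $A_X$ and all the Jacobian matrices of the fields (\ref{inner}). For a curve $A(t)$ in $\mathcal L$, define
\[
\xi_0=c,\qquad\xi_{l+1}=\xi_l'-A\xi_l,\qquad\Delta_A=\det(\xi_0,\dots,\xi_{n-1}).
\]
If $A(t)=DF(z(t))$ along an orbit $z(t)$, then $\xi_l(t)=(\ad_F^lc)(z(t))$. For $q\ge n$, let $Z_q$ be the algebraic set of $q$-jets at $0$ of curves in $\mathcal L$ such that $\Delta_A^{(i)}(0)=0$ for $0\le i\le q-n$.

\begin{Lemma}\label{lem-codim}
The codimension of $Z_q$ tends to infinity with $q$.
\end{Lemma}

\begin{proof}
Any $q$-jet at $0$ is the jet of a polynomial curve $A(t)$ in $\mathcal L$ which agrees to order $n$ with the constant $A_X$ at $t=1$. By nondegeneracy $\Delta_A(1)\ne0$, so the polynomial $\Delta_A$ has finite order at $0$. Apply this to one point of each irreducible component of $Z_q$. The preimage of that component in the space of $q'$-jets is irreducible, and for large $q'$ it is not contained in $Z_{q'}$. These preimages cover $Z_{q'}$, so $Z_{q'}$ has larger codimension than $Z_q$.
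\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-generic}]
Only density needs a proof. Fix $q$ such that $Z_q$ has codimension greater than $n$, and let $d>q$. Let $\mathcal P$ be the space of tuples $(\Phi_J)_{J\ne\emptyset}$, where $\Phi_J$ is a polynomial in $z_J$ of degree at most $d$. Each tuple defines a field $F=(F_1,\dots,F_n)$ by (\ref{inner}). By polynomial approximation and Lemma \ref{lem-free}, it suffices to show that, for a dense set of tuples, $F$ is controllable on all of $\R^n$.

We first check that the following semialgebraic subsets of $\mathcal P$ have codimension greater than $n$.

\smallskip
(a) {\em $F(0)=0$ and $F$ is not controllable at $0$.} By nondegeneracy the $c_J$ with $J\ne\emptyset$ span $\R^n$. So the affine map $\Phi\mapsto(F(0),DF(0))$ is onto $\R^n\times\mathcal L$. The polynomial $\det(c,Ac,\dots,A^{n-1}c)$ does not vanish at $A_X\in\mathcal L$, and the claim follows.

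\smallskip
(b) {\em $F(0)\ne0$ and, for some $j$, the Lie derivatives $(F^lF_j)(0)$ vanish for $0\le l\le n$.} Take a linear form $\ell$ with $\ell(F(0))=1$, and vary $\Phi_{[n]}$ in the direction $\ell^l$. This does not change $(F^iF_j)(0)$ for $i<l$, and it changes $(F^lF_j)(0)$ at the rate $l!\,\langle c,e_j\rangle\ne0$. So the $n+1$ equations have independent differentials.

\smallskip
(c) {\em No $F_j(0)$ vanishes, and the $q$-jet of $A(t)=DF(z(t))$ lies in $Z_q$, where $z(t)$ is the orbit of $0$.} For $j\in J$ and $l\le q$, vary $\Phi_J$ in the direction $z_j^{l+1}$. This does not change $A^{(i)}(0)$ for $i<l$, and it changes $A^{(l)}(0)$ at the rate $(l+1)!\,F_j(0)^l\,c_Je_j^T$. So the map from tuples to $q$-jets is a submersion on the open set where no $F_j(0)$ vanishes.

\smallskip
Translations of $\R^n$ act on $\mathcal P$. The translates of these three sets therefore form a semialgebraic set of positive codimension. Take a tuple outside it, and suppose that $F$ is not controllable at some point, with orbit $z(t)$. If $U(t)$ is a fundamental matrix of the variational equation, then
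\[
\frac{d^l}{dt^l}\big(U(t)^{-1}c\big)=U(t)^{-1}(\ad_F^lc)(z(t)).
\]
The span of all the derivatives of an analytic curve does not depend on $t$. Hence $F$ is controllable at no point of the orbit. If the orbit is an equilibrium, a translate of the tuple satisfies (a). If it is not an equilibrium but some $z_j(t)$ is constant, a translate satisfies (b). Otherwise, by analyticity, the orbit has a point where no $F_j$ vanishes, and a translate satisfies (c). Each case is a contradiction.
\end{proof}

\section{Realization of arbitrary return maps}\label{s-universal}

We shall apply Proposition \ref{prop-NM} to an inner field having a continuum of periodic orbits with identity return map. The obstacle is positivity. Where $m>0$ we have $\partial_{[n]}F=2^nmc\ne0$, so $F$ cannot be linear. We show that it can be exactly linearizable.

\begin{Proposition}\label{prop-linear}
Let $X$ be admissible and let $A_0\in\K(X)$ have exactly $k\ge2$ eigenvalues on the imaginary axis. There are a matrix $A$ arbitrarily close to $A_0$ and a mollifier $m$ with $m(0)>0$ such that:
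\begin{enumerate}
\item $A$ has simple eigenvalues, exactly $k$ of them are imaginary, and these lie in $i\mathbb Q$;
\item $F=m*X$ vanishes at $0$ and is controllable there;
\item near $0$, the field $F$ is analytically conjugate to $x\mapsto Ax$.
\end{enumerate}
\end{Proposition}

\subsection{Choice of the linear part}

Let $H_l$ be the space of homogeneous polynomial vector fields of degree $l$, and put $LY=DY\cdot Ax-AY$. Let $\mathfrak a_l$ be the part of degree $l$ of the ideal $(z_1^2,\dots,z_n^2)$. Define
\[
E_2=\mathfrak a_2\otimes\R^n,\qquad E_l=\mathfrak a_l\,c\quad(l\ge3).
\]
Any element of $E_l$ can be added to a field (\ref{inner}) without changing the face masses. For $l\ge3$ we modify $\Phi_{[n]}$. For $l=2$ we add multiples of $z_j^2$ to the $\Phi_J$ with $j\in J$; the corresponding $c_J$ span $\R^n$ by (\ref{jumps}) and admissibility.

\begin{Lemma}\label{lem-A}
Arbitrarily close to $A_0$ there is $A\in\K(X)$ satisfying item 1 of Proposition \ref{prop-linear}, such that $c,Ac,\dots,A^{n-1}c$ is a basis and
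\[
H_l=L(H_l)+E_l\qquad\text{for }2\le l\le n .
\]
\end{Lemma}

\begin{proof}
Since $\K(X)$ is open, small perturbations stay in it. We treat the center and hyperbolic subspaces of $A_0$ separately. In a real Schur form of the center part, put the zero eigenvalues first and group them in pairs. Replace each resulting nilpotent $2\times2$ diagonal block by a nearby block with zero trace and positive determinant. A further perturbation gives $A=S\Lambda S^{-1}$, with $\Lambda$ in real block diagonal form and with simple eigenvalues $\lambda_1,\dots,\lambda_n$. The imaginary ones are pairs $\pm i\omega_b$, together with $0$ if $k$ is odd.

Write $z=S\xi$. Let $x_1,\dots,x_n$ be the complex eigencoordinates of $\Lambda$, which have the form $\xi_a$ or $\xi_a\pm i\xi_{a+1}$. Denote by $\zeta_b,\bar\zeta_b$ those belonging to $\pm i\omega_b$, and by $\nu$ the one belonging to $0$, if any. The operator $L$ multiplies $x^\alpha\partial_{x_i}$ by $\langle\alpha,\lambda\rangle-\lambda_i$. Move the $\omega_b$ and the hyperbolic eigenvalues slightly, so that the $\omega_b$ are rational and, for $|\alpha|\le n$, these factors vanish only if they vanish identically in those parameters. The resonant terms of degree at most $n$ are then
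\begin{equation}\label{resonant}
I\,x_i\,\partial_{x_i}\quad(x_i\ne\nu)\qquad\text{and}\qquad I\,\partial_\nu,
\end{equation}
where $I$ is a monomial in $\nu$ and the products $\zeta_b\bar\zeta_b$.

We now fix $\Lambda$ and vary $S$. For generic $S$, all the components of $c$ in the eigenbasis are nonzero, so $c,\dots,A^{n-1}c$ is a basis. It remains to make $E_l\otimes\C$ project onto the resonant terms of degree $l$. The rank conditions used below are polynomial in $S$. Each of them holds outside a proper algebraic set as soon as it holds for one $S$.

Let $l\ge3$. As the eigenvalues are distinct, a scalar monomial occurs in (\ref{resonant}) in at most one component. So it is enough that $\mathfrak a_l\otimes\C$ project onto the span of these scalar monomials. Each of them is divisible by $\nu^2$ or by some $\zeta_b\bar\zeta_b$. When $S$ is the identity, these factors have the form $z_a^2$ or $z_a^2+z_{a+1}^2$, so the monomials themselves lie in $\mathfrak a_l\otimes\C$.

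Let $l=2$. There are resonant terms only if $k$ is odd, and by the definition of $E_2$ we can treat each component separately. In the component $\partial_\nu$ the monomials are $\nu^2$ and the $\zeta_b\bar\zeta_b$, which lie in $\mathfrak a_2$ when $S$ is the identity. In any other component the only monomial is $\nu x_i$, which occurs in $z_1^2$ when the first row of $S$ is generic.
\end{proof}

\subsection{Exact linearization}

\begin{proof}[Proof of Proposition \ref{prop-linear}]
Take $A$ from Lemma \ref{lem-A}. By admissibility, $0$ is a strictly positive convex combination of the $X_s$. Since $A\in\K(X)$, formulas (\ref{onejet}) and (\ref{multiaffine}) provide polynomials $\Phi_J$ with positive face masses whose field $F$ satisfies $F(0)=0$ and $DF(0)=A$. We modify them in two steps, keeping the face masses fixed.

\smallskip
{\em Terms of degree at most $n$.} Start with $h_0=\id$. Suppose that $Dh_0\cdot Ax-F\circ h_0$ begins with a term $R_l\in H_l$, where $2\le l\le n$. Adding $Y_l\in H_l$ to $h_0$ and $T_l\in E_l$ to $F$ replaces $R_l$ by $R_l+LY_l-T_l$. By Lemma \ref{lem-A} we can make this zero. We end with polynomials $F$ and $h_0$ such that
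\[
e:=F\circ h_0-Dh_0\cdot Ax=O(|x|^{n+1}).
\]

{\em The remainder.} We look for analytic germs $Y$ and $v$, of order at least $n+1$, such that $h=h_0+Y$ satisfies $Dh\cdot Ax=F\circ h+vc$. With $R(z)=F(z)-Az$, this reads
\begin{equation}\label{fixed}
LY-vc=e+R(h_0+Y)-R(h_0).
\end{equation}
For every $\mu\in\C$, the map $(y,v)\mapsto(\mu-A)y-vc$ from $\C^{n+1}$ to $\C^n$ is onto, because $c$ is a cyclic vector of $A$. Its right inverse of least norm is continuous in $\mu$ and tends to $0$ at infinity. It is thus bounded on $\C$, and no small divisors appear.

In eigencoordinates we have $L(x^\alpha y)=x^\alpha(\langle\alpha,\lambda\rangle-A)y$. Applying the above right inverses term by term, we get linear operators $\mathcal Y,\mathcal V$ on power series which preserve degrees and satisfy
\[
L\mathcal YW-(\mathcal VW)c=W .
\]
They are bounded, uniformly in $\rho>0$, for the Banach algebra norms $\|\sum x^\alpha W_\alpha\|=\sum|W_\alpha|\rho^{|\alpha|}$. Taking real parts, we may assume that they preserve real series. Consider the map
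\[
W\longmapsto e+R(h_0+\mathcal YW)-R(h_0)
\]
on the real series of order at least $n+1$ with $\|W\|\le\rho$. Since $R$ is a polynomial of order at least $2$, its Lipschitz constant is $O(\rho)$. Also $\|e\|=O(\rho^{n+1})$. For small $\rho$ it is therefore a contraction of this set. Its fixed point $W$ gives a solution $Y=\mathcal YW$, $v=\mathcal VW$ of (\ref{fixed}).

\smallskip
Finally, add $u=v\circ h^{-1}$ to $\Phi_{[n]}$. The face masses involve derivatives of order at most $n$ and $u=O(|z|^{n+1})$, so they remain positive. Lemma \ref{lem-germ} gives a mollifier with $m(0)>0$ whose inner field near $0$ is $F+uc=h_*(Ax)$. It is controllable at $0$ by Lemma \ref{lem-A}.
\end{proof}

\subsection{Proof of the Universality Theorem}\label{ss-proof}

Let $m$, $A$ and $h$ be as above. Fix an arbitrarily small box $Q$ centered at $0$ on which $m>0$ and $F$ is controllable. Split $\R^n=E^c\oplus E^h$ and $A=A^c\oplus A^h$ into center and hyperbolic parts. Choose neighborhoods $U^c\subset E^c$ and $U^h\subset E^h$ of $0$, of the form $\{|x_i|<\rho\}$ in eigencoordinates, such that $h$ embeds the closure of $U^c\times U^h$ in the interior of $Q$.

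\begin{Lemma}\label{lem-transfer}
Let $K\subset U^c$ be compact. For every sufficiently $C^\infty$-small vector field $W$ on $E^c$ supported in $K$, there is a mollifier $m'$ close to $m$ such that the product $(A^c+W)\times A^h$ on $U^c\times U^h$ is conjugate to $m'*X$ on an open subset of $Q$. The conjugacy is smooth and close to $h$.
\end{Lemma}

\begin{proof}
Let $\chi$ be a cutoff on $E^h$, equal to $1$ on $U^h$ and supported close to it. Apply Proposition \ref{prop-NM} to $G=F+h_*\big(\chi(x^h)W(x^c)\big)$.
\end{proof}

Let $\Omega\subset U^c$ be the connected open set where no $\zeta_b$ vanishes. The flow of $A^c$ defines a free action of a circle $\R/T\mathbb Z$ on $\Omega$, and the orbit space is a connected manifold of dimension $k-1$. Over an embedded ball $B$ of the orbit space we obtain a {\em tube} $B\times\R/T\mathbb Z\subset\Omega$, on which $A^c=\partial_\theta$. So far we have only used $k\ge2$.

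For $k\ge3$ we use the following case of \cite[Theorem A]{BGH}.

\begin{Theorem}[Berger, Gourmelon, Helfter]\label{thm-BGH}
Let $d\ge2$ and let $\hat f$ be a smooth diffeomorphism of $\D^d$, isotopic to the identity with compact support in the interior. There are a diffeomorphism $g$ of $\D^d$ arbitrarily $C^\infty$-close to the identity, an embedding $\psi:\D^d\to\D^d$ and an integer $N$ such that $g^N\circ\psi=\psi\circ\hat f$, and $g^i(\psi(\D^d))\cap\psi(\D^d)=\emptyset$ for $0<i<N$.
\end{Theorem}

After extending $g$ to a larger ball and rescaling, we may assume that it is the identity near the boundary.

\begin{proof}[Proof of the Universality Theorem]
Choose $A$ so close to $A_0$ that the real parts of the hyperbolic eigenvalues keep their signs. Fix a tube, and pairwise disjoint closed balls $B_1,B_2,\dots$ in a compact subset of the interior of its base $B$.

By the disc theorem \cite[Chapter 8, Theorem 3.1]{Hi}, each $f_i$ extends to a diffeomorphism $\hat f_i$ of a large ball, isotopic to the identity with compact support in the interior. Theorem \ref{thm-BGH} gives a diffeomorphism $g_i$ supported in $B_i$ whose first return map to an embedded ball is conjugate to $\hat f_i$. Given $q$ and $\delta>0$, we can require $\|g_i-\id\|_{C^{q+i}}\le2^{-i}\delta$. Then $g=\id+\sum_i(g_i-\id)$ is a smooth diffeomorphism, as close to the identity as we wish.

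Let $\beta:[0,T]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $T$. Put
\[
g_\theta=\id+\beta(\theta)(g-\id),\qquad W=(\partial_\theta g_\theta)\circ g_\theta^{-1}.
\]
The field $W$ is small and supported in a fixed compact part of the tube. The first return map of $V=\partial_\theta+W$ to $\{\theta=0\}$ is $g$. Hence every $f_i$ is a return map of $V$, and Lemma \ref{lem-transfer} provides the required mollifier $m'$.

For the last assertion, translate $m_0$ so that $(m_0*X)(0)=0$. Cut off $m_0$ near $\Sigma$ and renormalize it on each orthant of positive mass. This gives a mollifier $m_1$, $L^1$-close to $m_0$, which vanishes near $\Sigma$ and has the same mass as $m_0$ in each orthant. Thus $m_1*X$ vanishes on a neighborhood of $0$. Carry out the construction above with $Q$ inside this neighborhood. For small $\eta>0$, the mollifier $(1-\eta)m_1+\eta m'$ is $L^1$-close to $m_0$, and its inner field on $Q$ is $\eta\,m'*X$.
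\end{proof}

\section{Further examples and applications}\label{s-appl}

\subsection{A dichotomy on the planar cross}

For $n=2$, we say that $X$ is {\em in general position} if the two jumps across each axis are linearly independent and transverse to that axis, and if $0$ lies on no segment joining two of the $X_s$.

\begin{Theorem}\label{thm-plane}
Let $X$ be a piecewise constant field in general position on $(\R^2,\{x_1x_2=0\})$. The following are equivalent.
\begin{enumerate}
\item Some regularization of $X$ has a nonconstant periodic orbit.
\item The convex hull of the $X_s$ contains $0$, and $\K(X)$ contains a matrix with zero trace and positive determinant.
\item Some regularization of $X$ has infinitely many hyperbolic limit cycles.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly 3 implies 1. Assume 2. By general position $X$ is admissible, so Lemma \ref{lem-transfer} applies with $k=2$. A tube is now an annulus with coordinates $(b,\theta)$. Take $W=\eta\,a(b)\partial_b$, where $\eta>0$ is small and $a$ is a smooth compactly supported function with infinitely many simple zeros. Each simple zero gives a hyperbolic limit cycle, which proves 3.

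To see that 1 implies 2, we refine Bendixson's argument. Let $\gamma$ be a periodic orbit of $F=m*X$, bounding a disc $\mathcal D$ with outer unit normal $\mathbf n$. The field $F$ vanishes somewhere in $\mathcal D$, so $0$ is in the convex hull of the $X_s$. Along $\gamma$ we have $F=|F|\,\mathsf J\mathbf n$, where $\mathsf J$ is a fixed rotation by $\pm\pi/2$. By the divergence theorem,
\[
\bar A:=\iint_{\mathcal D}DF=\oint_\gamma F\,\mathbf n^T\,ds=\mathsf J\oint_\gamma|F|\,\mathbf n\,\mathbf n^T\,ds .
\]
The last integral is a positive definite symmetric matrix. Hence $\bar A$ has zero trace and positive determinant.

By (\ref{onejet}), applied at each point of $\mathcal D$, the $j$th column of $\bar A$ is a nonnegative combination of the two jumps across $\{x_j=0\}$. If the diagonal of $\bar A$ vanishes, this column is nonzero and tangent to $\{x_j=0\}$. It is then a multiple of neither jump, so $\bar A\in\K(X)$. Otherwise the two diagonal entries have opposite signs. A nearby matrix in $\K(X)$ has the same property and positive determinant. Multiplying one of its columns by a suitable positive number makes the trace zero.
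\end{proof}

\subsection{Generic mollifiers}

The Versality Theorem allows one to transfer genericity results from smooth dynamics to the regularizations of a fixed field. We give two instances.

\begin{Corollary}\label{cor-generic}
\begin{enumerate}
\item Let $X$ be nondegenerate. For a residual set of $m\in\Mol_r(Q)$, all the equilibria and periodic orbits of $m*X$ contained in the interior of $Q$ are hyperbolic.
\item Let $X$ satisfy the hypotheses of the Universality Theorem with $k=n$. For some $r$, there is a nonempty open subset of $\Mol_r$ in which, for a residual set of $m$, the field $m*X$ has infinitely many attracting periodic orbits.
\end{enumerate}
\end{Corollary}

\begin{proof}
1. Fix $T>0$ and a compact set $K$ in the interior of $Q$. It is an open condition that all equilibria in $K$, and all periodic orbits in $K$ of period at most $T$, be hyperbolic. To prove density, start from $m$ as in the Versality Theorem. By the Kupka--Smale theorem and a cutoff, a small perturbation $G$ of $m*X$ inside $Q$ has this property on a fixed neighborhood of $K$. As $h_G$ is close to the identity, $m_G*X$ has it on $K$. Now intersect over countably many $K$ and $T$.

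2. There is a nonempty $C^\infty$-open set $\mathcal N$ of orientation-preserving embeddings of $\D^{n-1}$ in which, for every $N$, the maps with at least $N$ hyperbolic attracting periodic orbits are dense \cite{N,PV}. Realize an element of $\mathcal N$ as in subsection \ref{ss-proof}, with a mollifier $m'$. Every mollifier $m''$ near $m'$ is positive on $Q$, and its inner field is controllable on $Q$ and has a return map in $\mathcal N$. A small perturbation of this return map is induced by a small perturbation of $m''*X$ in a flow box inside $Q$. By Proposition \ref{prop-NM}, the mollifiers giving at least $N$ hyperbolic attracting periodic orbits are therefore dense near $m'$. They form an open set, and Baire's theorem concludes the proof.
\end{proof}

\subsection{An attracting discontinuity without a limit motion}

By (\ref{scaling}), the dynamics constructed so far takes place at distance $O(\eps)$ from the origin. It can nevertheless affect the motion along a stratum at order one. Consider on $\R^n\times\R$ a field $\hat X=X(x)+g(x)\partial_y$, where $g$ is a function with the constant value $\sum_Js^Jg_J$ on the orthant $s$. If $X$ is taken from subsection \ref{ss-nodal}, every Filippov solution reaches the line $\{x=0\}$ in finite time and then slides along it.

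\begin{Theorem}
Let $X$ satisfy the hypotheses of the Universality Theorem with a contracting factor, or with $k=n$. Suppose that the jumps of $\hat X$ across each $\{x_j=0\}$ span $\R^{n+1}$. Then there are a mollifier $\hat m$ on $\R^{n+1}$ and $\delta>0$ with the following property. For $|z_0|<\delta$, $y_0\in\R$ and $t>0$, the solution of $\hat m_\eps*\hat X$ starting at $(\eps z_0,y_0)$ has no limit at time $t$ as $\eps\to0$.
\end{Theorem}

\begin{proof}
We keep the notation of subsection \ref{ss-proof}. Some coordinate $z_j$ is not identically zero on $h(\Omega)$, and $\Omega$ contains orbits arbitrarily close to $0$. So there are two periodic orbits in $\Omega$ on which $|z_j\circ h|$ has different maxima. Choose a tube containing both in its interior. They correspond to points $b_0,b_1$ of its base.

We use Bowen's example \cite{Ta}: a planar flow with an attracting heteroclinic cycle between two hyperbolic saddles, such that the empirical measures of an open set of points accumulate on a nontrivial segment of convex combinations of the two Dirac masses. Multiply it by a contraction if $k>3$. Place it in the base of the tube, with saddles at $b_0$ and $b_1$, cut it off, and multiply it by a small constant. Apply Lemma \ref{lem-transfer} to the resulting field $W$.

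We obtain a mollifier $m'$ and two periodic orbits of $m'*X$, with invariant probabilities $\mu_0$ and $\mu_1$. For an open set $O$ of initial points, the forward orbit stays in $Q$, and its empirical measures accumulate on a nontrivial segment of convex combinations of $\mu_0$ and $\mu_1$. The maxima of $|z_j|$ on the two periodic orbits still differ. So there is a smooth function $\psi(z_j)$ with different integrals against $\mu_0$ and $\mu_1$.

By the hypothesis on the jumps and (\ref{jumps}), there are numbers $a_J$, for $J\ni j$, with $\sum a_Jc_J=0$ and $\sum a_Jg_J=1$. Using Lemma \ref{lem-free}, add $\eta\,a_J\psi(z_j)$ to each of these weights. On $Q$, this leaves $m'*X$ unchanged and adds $\eta\,\psi(z_j)$ to $m'*g$. For a suitable small $\eta$, the new function $m'*g$ has different integrals against $\mu_0$ and $\mu_1$. Its time averages then diverge on $O$.

Translate $m'$ so that $0\in O$, and let $\hat m$ be its product with any mollifier in $y$. If $z(\tau)$ is the orbit of $z_0\in O$ under $m'*X$, the last coordinate of the regularized solution is
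\[
y_\eps(t)=y_0+\eps\int_0^{t/\eps}(m'*g)(z(\tau))\,d\tau ,
\]
which has no limit as $\eps\to0$.
\end{proof}

\end{document}
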